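\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{open}{Open Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}

\title{Tight and Nearly Tight Bounds for\\ List Union Free Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of $n$ subsets of an $m$-set is \emph{list union free}, or list-disjunct, if the union of any $k$ members contains fewer than $\ell$ others. Random families achieve $m=O((k^2/\ell)\log n)$. The known lower bound is smaller by a factor $\log(k/\ell)$, which is the list version of the classical gap for cover-free families. We study this gap for $\log n\le \ell\le k$ and $k^2/\ell\le n^{0.9}$. For robust families we close it: the optimum is $\Theta((k^2/\ell)\log n)$. For arbitrary families we reduce it to $O((\log\log n)^4)$.

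The second bound carries over to selectors and to superset recovery in one-bit compressive sensing. Our proof shows that every list union free family becomes robust once its points are suitably weighted, and then defeats the weights by a planting argument.
\end{abstract}

\section{Introduction}

Non-adaptive group testing asks for $m$ pooled tests that locate up to $k$ defectives among $n$ items. Exact identification is governed by \emph{Union Free Families} (UFFs), also called cover-free families or disjunct matrices. For $k\le n^{1/3}$, their optimal length lies between $\Omega(k^2\log n/\log k)$ \cite{DR82,Fur96} and $O(k^2\log n)$, and this gap has stood for four decades.

Many applications tolerate a short list of false positives. The corresponding families were introduced by D'yachkov and Rykov \cite{DR83}. They underlie two-stage testing \cite{DGV05} and sublinear-time decoding \cite{Che09,INR10,CN20}. Below, $B_S$ denotes $\bigcup_{x\in S}B_x$, and logarithms are natural.

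\begin{defn}[List Union Free Family]
Sets $B_1,\dots,B_n\subseteq[m]$ form an $(n,m,k,\ell)$-List-UFF if, for every $S\subseteq[n]$ with $|S|\le k$, fewer than $\ell$ indices $y\notin S$ satisfy $B_y\subseteq B_S$.
\end{defn}

Acharya, Bhattacharyya and Kamath \cite{ABK17} tied UFFs to support recovery from one-bit measurements. Their main tool, taken from de Wolf \cite{dW12}, is a \emph{robust} UFF, in which a set keeps a fixed share of its points uncovered. Mazumdar and Pal \cite{MP22} used a list version, which implies the following condition.

\begin{defn}[Robust List-UFF]
Let $0<\alpha<1$. An $(n,m,k,\ell)$-List-UFF is $\alpha$-robust if all its sets have the same size $w$ and, for every $S$ with $|S|\le k$, fewer than $\ell$ indices $y\notin S$ satisfy $|B_y\setminus B_S|\le\alpha w$.
\end{defn}

For both notions, random families give $m=O((k^2/\ell)\log n)$. The best lower bound we know of, again for both, is due to De Bonis, G\k{a}sieniec and Vaccaro \cite{DGV05} and to Chlebus and Kowalski \cite{CK05}. It inherits the logarithmic loss of the bound for UFFs. We ask which of the two bounds is correct.

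\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|c|}
\hline
Family & Upper Bound & Earlier Lower Bound & This work\\
\hline\hline
Robust List-UFF & $O\big(\frac{k^2}{\ell}\log n\big)$ & $\Omega\big(\frac{k^2\log n}{\ell\log(2k/\ell)}\big)$ & $\Omega\big(\frac{k^2}{\ell}\log n\big)$\\
\hline
List-UFF & $O\big(\frac{k^2}{\ell}\log n\big)$ & $\Omega\big(\frac{k^2\log n}{\ell\log(2k/\ell)}\big)$ & $\Omega\big(\frac{k^2\log n}{\ell(\log\log n)^4}\big)$\\
\hline
\end{tabular}
\caption{Bounds on $m$ in the range \eqref{eq:range}, for fixed $\alpha\le1/2$.}
\label{tab}
\end{table}

\subsection{Our Results}

Throughout, $n$ is sufficiently large. Our lower bounds, collected in Table~\ref{tab}, hold in the range
\begin{equation}\label{eq:range}
\log n\le\ell\le k,\qquad k^2/\ell\le n^{0.9}.
\end{equation}
Some restriction on $k^2/\ell$ is needed, because singletons give $m=n$.

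\subsubsection{List Union Free Families}

The upper bound is standard. We include it for comparison.

\begin{theorem}[Upper bound]\label{thm:ub}
For $1\le\ell\le k$ there is a $\frac12$-robust $(n,m,k,\ell)$-List-UFF with $m=O((k^2/\ell)\log n)$. For $2\le k\le n$ there is also one with $m=O(k^2(\log n/\log k)^2)$.
\end{theorem}

Our main results are the next two theorems. Their implied constants are absolute.

\begin{theorem}[Lower bound for robust families]\label{thm:robust}
Under \eqref{eq:range}, every $\alpha$-robust $(n,m,k,\ell)$-List-UFF has
\[ m=\Omega\left(\frac{k^2\log n}{\ell\,\log^4(2/\alpha)}\right). \]
\end{theorem}

\begin{theorem}[Lower bound for all families]\label{thm:all}
Under \eqref{eq:range}, every $(n,m,k,\ell)$-List-UFF has
\[ m=\Omega\left(\frac{k^2\log n}{\ell\,(\log\log n)^4}\right). \]
\end{theorem}

Theorem~\ref{thm:robust} settles the robust problem in the range \eqref{eq:range}. Theorem~\ref{thm:all} falls short of the upper bound by a factor $(\log\log n)^4$. It improves on earlier work whenever $\log(k/\ell)\gg(\log\log n)^4$, and does so by a factor $(\log n)^{1-o(1)}$ when $k/\ell=n^{\Omega(1)}$.

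A family with list size $\ell<\log n$ also has list size $\lceil\log n\rceil$. So for polynomially large $k$, Theorems~\ref{thm:ub} and~\ref{thm:robust} determine the answer for every list size.

\begin{cor}\label{cor:poly}
Fix $\gamma>0$ and $0<\alpha\le\frac12$. For $n^\gamma\le k\le n^{0.45}$ and all $1\le\ell\le k$, the least $m$ for which an $\alpha$-robust $(n,m,k,\ell)$-List-UFF exists is $\Theta\big(k^2\min\{1,(\log n)/\ell\}\big)$.
\end{cor}

In particular, Theorem~\ref{thm:robust} does not extend to $\ell=o(\log n)$.

\paragraph{Comparison to Union Free Families.}
The classical argument \cite{Fur96} counts subsets that belong to only one member of the family. Naming such a subset takes logarithmically many bits per point, and this causes the loss. Our argument never names the points: it hides them inside a list of random members, at constant cost per point in the robust case. This needs a long list, so we obtain nothing new for $\ell=1$. Recent work on the Erd\H{o}s--Frankl--F\"uredi conjecture \cite{HZ26} concerns that case.

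\subsubsection{Selectors and Superset Recovery}

A \emph{$(k,r,n)$-selector} \cite{DGV05} is a binary matrix with $n$ columns in which any $k$ columns contain at least $r$ distinct rows of the $k\times k$ identity matrix. With $\ell=k-r+1$, selectors with $O((k^2/\ell)\log n)$ rows exist \cite{DGV05}, and the lower bound of \cite{CK05} loses a factor $\log(k/\ell)$.

\begin{cor}[Selectors]\label{cor:sel}
If $\ell=k-r+1\le k/2$ and \eqref{eq:range} holds, then every $(k,r,n)$-selector has $\Omega\big(k^2\log n/(\ell(\log\log n)^4)\big)$ rows.
\end{cor}

\begin{cor}[Superset recovery]\label{cor:cs}
Assume \eqref{eq:range} and $\ell\le k/2$, and let $W\in\mathbb{R}^{m\times n}$. Suppose that for every $k$-sparse $v\in\mathbb{R}^n$, a decoder given $\mathrm{sign}(Wv)$ outputs a superset of $\mathrm{supp}(v)$ with fewer than $\ell$ extra indices. Then $m=\Omega\big(k^2\log n/(\ell(\log\log n)^4)\big)$.
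\end{cor}

\section{Upper Bound for List Union Free Families}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Let $w=\lfloor(2k/\ell)\log_2n\rfloor+1$, and take $w$ blocks of $16k$ points each. Every set picks one uniform point from every block, independently. Fix a nonempty $S$ with $|S|\le k$ and condition on $B_S$. Each $y\notin S$ has at least half of its points in $B_S$ with probability at most $2^w16^{-w/2}=2^{-w}$, and these events are independent. A union bound over $S$ and $\ell$ further indices bounds the failure probability by $n^{k+\ell}2^{-w\ell}<1$.

The second bound is that of Kautz and Singleton \cite{KS64}. Let $b=\lceil\log n/\log k\rceil$ and pick a prime $q\in(2kb,4kb]$. Take the graphs of $n$ polynomials of degree less than $b$ over $\mathbb{F}_q$. They are $q$-subsets of $\mathbb{F}_q^2$, and any two share fewer than $b$ points. So $k$ of them cover less than half of any other.
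\end{proof}

\section{Lower Bound for List Union Free Families}

We prove Theorems~\ref{thm:robust} and~\ref{thm:all} together. Fix a List-UFF satisfying \eqref{eq:range}. In the robust case, $\alpha$ and $w$ are as in the definition. Otherwise put $\alpha=0$ and $w=m$. Define
\[
L=\frac{m\ell}{k^2},\qquad d=\min\Big\{w,\frac{4m}{k}\Big\},\qquad h=\max\Big\{\alpha w,\frac{k}{4\ell}\Big\},\qquad D=8+2\log\Big(1+\frac dh\Big).
\]

\begin{prop}\label{prop}
There is an absolute constant $\delta>0$ such that $L>\delta\log n/D^4$.
\end{prop}

Both theorems follow. In the robust case $d/h\le1/\alpha$, so $D=O(\log(2/\alpha))$. In general $d/h\le16L$, so either $L>\log n$ or $D=O(\log\log n)$.

From now on, suppose for contradiction that $L\le\delta\log n/D^4$, where $\delta<1$ is small. Implied constants never depend on $\delta$. Note that $k\le n^{0.9}$ and $m\le n^{0.9}\log n$. The argument has three steps.
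\begin{enumerate}
\item We pass to a large subfamily in which almost every member meets any given set of points about as much as the average member does.
\item We show that a list of $4\ell$ members carries weights of which no other member captures much. This is a weighted form of the robustness used in \cite{ABK17}. We choose the weights so that they barely move when the list grows.
\item We pick a member $x$ and plant in the list a few members that meet it. The list reveals little about $x$, so $x$ captures too much weight.
\end{enumerate}
The extremal choice in the first step resembles the passage to a spread subfamily in \cite{ALWZ21}. The second step uses the greedy covering analysis of Lov\'asz \cite{Lov75}, and the principle that regularized optima are stable \cite{BE02}.

\subsection{A well spread subfamily}

Start with $S_0=\emptyset$. While some $B_x$ has more than $4m/k$ points outside $B_{S_0}$, add $x$ to $S_0$. This stops with $|S_0|\le k/4$. The sets $A_x=B_x\setminus B_{S_0}$ then have size at most $d$.

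For nonempty $U\subseteq[n]\setminus S_0$ and a point $i$, let $\pi_U(i)$ be the fraction of $x\in U$ with $i\in A_x$. Since $\sum_i\pi_U(i)\le d$, Cauchy--Schwarz gives
\[ \sum_i\sqrt{\pi_U(i)}\le M,\qquad\text{where } M=\sqrt{md}. \]
Put $\beta=25M/\log n$, and fix a set $U$ that minimizes
\[ \sum_i\sqrt{\pi_U(i)}+\beta\log\frac{n}{|U|}. \]
Comparing with $[n]\setminus S_0$ gives $\beta\log(n/|U|)\le M+\beta\log2$. Hence $|U|\ge n^{0.96}/2$.

Write $\pi=\pi_U$, and ignore all points with $\pi(i)=0$. For a set $H$ of points, let $\sigma(H)=\sum_{i\in H}\sqrt{\pi(i)}$. Call $x\in U$ \emph{deficient for $H$} if
\[ \sum_{i\in H\cap A_x}\frac{1}{\sqrt{\pi(i)}}\le\frac{\sigma(H)}2. \]
The average of the left side over $x\in U$ is exactly $\sigma(H)$.

\begin{lem}[Few members are deficient]\label{lem:spread}
For every nonempty $H$, the fraction of $x\in U$ that are deficient for $H$ is at most $\exp\big(1-\frac{\sigma(H)\log n}{625M}\big)$.
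\end{lem}

\begin{proof}
Let $U'$ be the set of deficient indices and $q=|U'|/|U|$. Then $q<1$, and we may assume $q>0$. Put $\pi'=\pi_{U'}$ and $\pi''=\pi_{U\setminus U'}$, so that $\pi=q\pi'+(1-q)\pi''$. Define
\[ \Delta_i(z)=\frac{\big(\sqrt z-\sqrt{\pi(i)}\big)^2}{2\sqrt{\pi(i)}}=\frac{z+\pi(i)}{2\sqrt{\pi(i)}}-\sqrt z. \]
The minimality of $U$, applied to both $U'$ and $U\setminus U'$, gives
\begin{align*}
\sum_i\big[q\Delta_i(\pi'(i))+(1-q)\Delta_i(\pi''(i))\big]
&=\sum_i\Big[\sqrt{\pi(i)}-q\sqrt{\pi'(i)}-(1-q)\sqrt{\pi''(i)}\Big]\\
&\le\beta\Big[q\log\frac1q+(1-q)\log\frac1{1-q}\Big]\le\beta q\log\frac eq.
\end{align*}
Since $\Delta_i\ge0$, we get $\sum_{i\in H}\Delta_i(\pi'(i))\le\beta\log(e/q)$.

For $i\in H$, let $u_i=\pi'(i)^{1/2}\pi(i)^{-1/4}$ and $v_i=\pi(i)^{1/4}$. Then $\|v\|_2^2=\sigma(H)$. Averaging the deficiency condition over $U'$ gives $\|u\|_2^2\le\sigma(H)/2$. Therefore
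\[ \sum_{i\in H}\Delta_i(\pi'(i))=\tfrac12\|u-v\|_2^2\ge\tfrac12\big(1-2^{-1/2}\big)^2\sigma(H)\ge\frac{\sigma(H)}{25}. \]
Thus $\log(e/q)\ge\sigma(H)/(25\beta)$, as claimed.
\end{proof}

We now split $U$ into a set $X$ of covering indices and a set $Y$ of targets, such that:
\begin{itemize}
\item $|X|\ge|U|/3$ and $|Y|\ge|U|/3$, and hence $\pi_X\le3\pi$ and $\pi_Y\le3\pi$;
\item $\pi_X(i)\ge\pi(i)/3$ whenever $\pi(i)\ge1/k$;
\item every point lies in $A_x$ for some $x\in X$.
\end{itemize}
To do so, split $U$ by fair coins. Since $|U|/k\ge n^{0.06}/2$, Chernoff's bound and a union bound give, with high probability, the second property and $|X|=(\frac12+o(1))|U|$. Moving at most $m=o(|U|)$ indices into $X$ then gives the third.

\subsection{Robust weights}

Put $t=4\ell$ and $\eps=4tD/k$.

\begin{defn}[Robust weighting]
Let $T=(y_1,\dots,y_s)$ be a list of elements of $Y$, of any length and with repetitions allowed. A robust weighting of $T$ is an array $p(j,i)\in[0,1/h]$, vanishing unless $i\in A_{y_j}$, such that $\sum_ip(j,i)\le1$ for every row $j$, and
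\begin{equation}\label{eq:load}
\sum_j\sum_{i\in A_x}p(j,i)\le\eps\qquad\text{for every }x\in X.
\end{equation}
Its score is $\Phi(p)=\sum_{j,i}p(j,i)\big(D-\log(d\,p(j,i))\big)$, with $0\log0=0$.
\end{defn}

The robust weightings of $T$ form a nonempty compact convex set, and $\Phi$ is strictly concave. Let $p_T$ be its unique maximizer. By uniqueness, permuting $T$ permutes the rows of $p_T$ in the same way.

A row is supported on at most $d$ points. So if it has total weight $u\le1$, Jensen's inequality bounds its contribution to the score by
\begin{equation}\label{eq:row}
u\big(D+\log(1/u)\big)\le\min\{D,\;uD+1/e\}.
\end{equation}

The next lemma is the only place where the union free property is used.

\begin{lem}[The weights are large]\label{lem:mass}
If $T$ has length $t$ and at least $2\ell$ distinct entries, then $\sum_{j,i}p_T(j,i)\ge\ell/4$.
\end{lem}

\begin{proof}
We grow a set $S\subseteq X$, initially empty. Let $R_j=A_{y_j}\setminus B_S$, and call row $j$ \emph{active} if $|R_j|\ge h$. Let $p(j,\cdot)$ be the uniform distribution on $R_j$ if row $j$ is active, and zero otherwise. If some $x\in X$ violates \eqref{eq:load}, add it to $S$ and recompute $p$.

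The potential $\sum_j\log(1+|R_j|/h)$ is nonnegative, and is at most $tD/2$ at the start. Adding $x$ lowers it by at least
\[ \sum_j\frac{|R_j\cap A_x|}{h+|R_j|}\ge\sum_{j\text{ active}}\frac{|R_j\cap A_x|}{2|R_j|}>\frac\eps2. \]
So the process stops with $|S|\le tD/\eps=k/4$, and $p$ is then a robust weighting.

Suppose that $\ell$ distinct entries of $T$ have inactive rows. These entries lie outside $S_0\cup X$. If $h=\alpha w$, then $S_0\cup S$ leaves fewer than $\alpha w$ points of each uncovered, contradicting robustness. If $h=k/(4\ell)$, they have fewer than $k/4$ uncovered points in total. One more index from $X$ per point covers all of them, using at most $3k/4$ indices altogether. This is again a contradiction.

Hence at least $\ell$ rows are active. Each has score at least $D-\log(d/h)\ge D/2$, so $\Phi(p_T)\ge\Phi(p)\ge\ell D/2$. By \eqref{eq:row} and $D\ge8$, the total weight of $p_T$ is at least $\ell/2-t/(eD)\ge\ell/4$.
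\end{proof}

Let $T_0$ be a list of $t$ independent uniform elements of $Y$. For a multiset $I$ of elements of $Y$, let $T_0I$ denote $T_0$ followed by $I$ in any order. Define
\[ \mu_I(i)=\E_{T_0}\big[p_{T_0I}(1,i)\big],\qquad \mu=\mu_\emptyset,\qquad \mu(H)=\sum_{i\in H}\mu(i). \]
By symmetry, row $1$ may be replaced here by any of the first $t$ rows.

\begin{lem}[The weights are stable]\label{lem:stable}
For every $I$, we have $\sum_i\big(\sqrt{\mu_I(i)}-\sqrt{\mu(i)}\big)^2\le4D|I|/t$.
\end{lem}

\begin{proof}
Fix $T_0$. Let $p'=p_{T_0I}$, and let $p$ be $p_{T_0}$ padded with zero rows. The first $t$ rows of $p'$ are a robust weighting of $T_0$. So \eqref{eq:row} gives $\Phi(p')\le\Phi(p)+D|I|$.

The function $g(z)=z\log z$ has $g''(z)=1/z$. Hence, for $u,v\ge0$ not both zero,
\[ \frac{g(u)+g(v)}2-g\Big(\frac{u+v}2\Big)\ge\frac{(u-v)^2}{8\max\{u,v\}}\ge\frac{(\sqrt u-\sqrt v)^2}8. \]
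Since $(p+p')/2$ is a robust weighting of $T_0I$, it follows that
\[ \Phi(p')\ge\Phi\Big(\frac{p+p'}2\Big)\ge\frac{\Phi(p)+\Phi(p')}2+\frac18\sum_{j,i}\Big(\sqrt{p'(j,i)}-\sqrt{p(j,i)}\Big)^2. \]
The last sum is therefore at most $4D|I|$. Now average over $j\le t$ and over $T_0$, using the joint convexity of $(\sqrt u-\sqrt v)^2$.
\end{proof}

Next we find a set of points on which $\mu$ is proportional to $\sigma$, up to a factor of two. Put
\[ Z=\frac{4m}{kd}\ge1,\qquad J=D+\log Z. \]
Then $M=\frac12d\sqrt{Zk}=2m/\sqrt{Zk}$. Also $J=O(DZ^{1/4})$, so our assumption on $L$ gives
\begin{equation}\label{eq:small}
(DJ)^2L/\sqrt Z=O(\delta\log n).
\end{equation}

\begin{lem}[A level set]\label{lem:level}
There are a set $G$ of points and a number $f>0$ such that
\[ f\le\frac{\mu(i)}{\sqrt{\pi(i)}}\le2f\ \text{ for all }i\in G,\qquad \mu(G)=\Omega\Big(\frac1J\Big),\qquad \sigma(G)=\Omega\Big(\frac{k^{3/2}}{\ell J\sqrt D}\Big). \]
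\end{lem}

\begin{proof}
The expected number of entries of $T_0$ that repeat an earlier entry is at most $t^2/|Y|\le\ell$. So $T_0$ has at least $2\ell$ distinct entries with probability at least $1/2$. Lemma~\ref{lem:mass} then gives $\sum_i\mu(i)\ge1/32$.

We discard two kinds of points. Averaging \eqref{eq:load} over $x$ and $T_0$ gives $\sum_i\mu(i)\pi_X(i)\le\eps/t=4D/k$. Hence the points with $\pi(i)>1536D/k$, which have $\pi_X(i)>512D/k$, carry $\mu$-weight at most $1/128$. The points with $\mu(i)<\sqrt{\pi(i)}/(128M)$ also carry $\mu$-weight at most $1/128$.

The remaining points carry weight at least $1/64$. Since $\mu(i)\le\pi_Y(i)/h\le3\pi(i)/h$, they satisfy
\[ \frac1{128M}\le\frac{\mu(i)}{\sqrt{\pi(i)}}\le F,\qquad\text{where }F=\frac{120\sqrt D}{h\sqrt k}. \]
The ratio of the two endpoints is $O(\sqrt{DZ}\,d/h)$, so $O(J)$ dyadic intervals cover this range. Let $G$ consist of the remaining points in the interval of largest $\mu$-weight. The first two claims follow. The third follows from $\sigma(G)\ge\mu(G)/F$ and $h\ge k/(4\ell)$.
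\end{proof}

\subsection{Planting}

\begin{proof}[Proof of Proposition~\ref{prop}]
Take $G$ and $f$ from Lemma~\ref{lem:level}, and set
\[ a=\frac{100\eps}{\mu(G)}=O\Big(\frac{DJ\ell}k\Big),\qquad N=\frac{t\,\mu(G)}{256D}=\Omega\Big(\frac\ell{DJ}\Big),\qquad K=\frac{\sigma(G)\log n}{2500M}. \]
For $x\in X$ and $y\in Y$, let
\[ \theta(x,y)=\max\{a/\pi(i): i\in G\cap A_x\cap A_y\}, \]
where the maximum of the empty set is $0$.

Draw $x$ uniformly from $X$. Given $x$, build a multiset $I$ as follows. Each $y\in Y$ contributes a Poisson number of \emph{decoy} copies with mean $N/|Y|$, and a Poisson number of \emph{planted} copies with mean $\theta(x,y)/|Y|$. All these numbers are independent. Let $P$ be the law of $(x,I)$, where $I$ records only the total multiplicities. Let $Q$ be the law of $(x,I)$ when only decoys are used. Under $Q$, the index $x$ is independent of $I$.

\medskip\noindent\textbf{What robustness implies.}
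Let $T$ consist of $I$ and $t-1$ further independent uniform elements of $Y$. By \eqref{eq:load}, the planted rows of $p_T$ put total weight at most $\eps$ on $A_x$.

A Poisson variable $\xi$ of mean $\lambda$ satisfies $\E[\xi\,\varphi(\xi)]=\lambda\,\E[\varphi(\xi+1)]$. Apply this, given $x$, to the number of planted copies of each $y$. Since $p_T$ respects permutations, the expected weight that the planted rows put on $A_x$ equals
\[ \E\Big[\theta(x,y)\sum_{i\in A_x}p_{yT}(1,i)\Big]. \]
Here $y$ is a fresh uniform element of $Y$, and $yT$ is $T$ with $y$ placed in front.

If $i\in G\cap A_x$ and $p_{yT}(1,i)>0$, then $i\in A_y$, so $\theta(x,y)\ge a/\pi(i)$. Moreover, $y$ and the $t-1$ uniform elements form a copy of $T_0$ that is independent of $(x,I)$. Therefore
\begin{equation}\label{eq:gain}
a\cdot\E_P\Big[\sum_{i\in G\cap A_x}\frac{\mu_I(i)}{\pi(i)}\Big]\le\eps.
\end{equation}
We will show that the left side exceeds $\eps$.

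\medskip\noindent\textbf{Few elements are planted.}
Let $x\in X$ and $y\in Y$ be independent and uniform. Then $\Pr[i\in A_x\cap A_y]\le9\pi(i)^2$. Bounding the maximum by a sum gives
\begin{equation}\label{eq:moments}
\E\,\theta\le9a\sum_i\pi(i)\le9ad,\qquad \E\,\theta^{3/2}\le9a^{3/2}\sigma(G).
\end{equation}
By \eqref{eq:small} and $\ell\ge\log n$,
\[ \frac{ad}N=O\Big(\frac{(DJ)^2d}k\Big)=O\Big(\frac{(DJ)^2L}{\ell Z}\Big)=O(\delta). \]
For small $\delta$ we thus have $\E_P|I|\le2N$, and so $P(|I|>8N)\le1/4$.

\medskip\noindent\textbf{The list reveals little about $x$.}
The Kullback--Leibler divergence of a Poisson law of mean $\lambda(1+u)$ from one of mean $\lambda$ is $\lambda\int_0^u\log(1+z)\,dz$. This is at most $\lambda u^{3/2}$, because $\log(1+z)\le\sqrt z$. Summing over $y$, averaging over $x$ and using \eqref{eq:moments}, we get
\[ \KL(P\|Q)\le N^{-1/2}\,\E\,\theta^{3/2}=O\big((DJ)^2\,\ell\,k^{-3/2}\sigma(G)\big). \]
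Since $M\ell k^{-3/2}=2L/\sqrt Z$, Lemma~\ref{lem:level} and \eqref{eq:small} yield
\begin{equation}\label{eq:info}
\frac{\KL(P\|Q)}K=O\Big(\frac{(DJ)^2L}{\sqrt Z\log n}\Big)=O(\delta),\qquad \frac1K=O\Big(\frac{J\sqrt D\,L}{\sqrt Z\log n}\Big)=O(\delta).
\end{equation}

\medskip\noindent\textbf{The index $x$ captures too much weight.}
Let $H_I=\{i\in G:\mu_I(i)\ge\mu(i)/4\}$, a set determined by $I$ alone. Each $i\in G\setminus H_I$ contributes at least $\mu(i)/4$ to the sum in Lemma~\ref{lem:stable}. So if $|I|\le8N$, then $\mu(G\setminus H_I)\le128DN/t=\mu(G)/2$, and consequently
\begin{equation}\label{eq:H}
\sigma(H_I)\ge\frac{\mu(H_I)}{2f}\ge\frac{\mu(G)}{4f}\ge\frac{\sigma(G)}4.
\end{equation}

Let $\mathcal E$ be the event that $|I|\le8N$ and $x$ is deficient for $H_I$. Under $Q$, the index $x$ is uniform on $X$ and independent of $I$. Lemma~\ref{lem:spread}, \eqref{eq:H} and $|X|\ge|U|/3$ therefore give $Q(\mathcal E)\le3e^{1-K}$.

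The data processing inequality gives $P(\mathcal E)\log(1/Q(\mathcal E))\le\KL(P\|Q)+\log2$. By \eqref{eq:info}, for small $\delta$,
\[ P(\mathcal E)\le\frac{\KL(P\|Q)+\log2}{K-1-\log3}\le\frac14. \]
So with $P$-probability at least $1/2$, we have $|I|\le8N$ and $x$ is not deficient for $H_I$. In that case, by \eqref{eq:H},
\[ \sum_{i\in G\cap A_x}\frac{\mu_I(i)}{\pi(i)}\ge\frac f4\sum_{i\in H_I\cap A_x}\frac1{\sqrt{\pi(i)}}\ge\frac{f\,\sigma(H_I)}8\ge\frac{\mu(G)}{32}. \]
The left side of \eqref{eq:gain} is thus at least $a\mu(G)/64=100\eps/64$, a contradiction.
\end{proof}

\section{Selectors and Superset Recovery}

\subsection{Selectors}

\begin{proof}[Proof of Corollary~\ref{cor:sel}]
Let $B_x$ be the support of column $x$. Suppose that at most $k-\ell$ columns cover $\ell$ others, and extend all of these to a set of $k$ columns. None of the $\ell$ covered columns has a row in which it holds the only $1$. So at most $k-\ell=r-1$ distinct rows of the identity appear, which is impossible. Hence the supports form an $(n,m,k-\ell,\ell)$-List-UFF, where $m$ is the number of rows. Since $k-\ell\ge\max\{\ell,k/2\}$, Theorem~\ref{thm:all} applies.
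\end{proof}

\subsection{Superset Recovery}

This reduction is the perturbation argument of \cite{ABK17}. It was carried over to lists in \cite{FGM19,MP22}.

\begin{proof}[Proof of Corollary~\ref{cor:cs}]
Let $B_x$ be the support of column $x$ of $W$, and let $|S|\le k-1$. A generic vector $v$ with support $S$ has $(Wv)_i\ne0$ for all $i\in B_S$. Suppose $y\notin S$ and $B_y\subseteq B_S$. For small $\eta>0$, the $k$-sparse vector $v+\eta e_y$ produces the same signs as $v$. So the decoder's output on $v$ contains $y$, and there are fewer than $\ell$ such $y$. Hence the supports form an $(n,m,k-1,\ell)$-List-UFF, and Theorem~\ref{thm:all} applies.
\end{proof}

\section{Open Problems}

Two questions remain. The first concerns the factor left in Theorem~\ref{thm:all}.

\begin{open}
Does every $(n,m,k,\ell)$-List-UFF in the range \eqref{eq:range} have $m=\Omega((k^2/\ell)\log n)$?
\end{open}

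Without robustness, the weights in our proof can range over about $\log\log n$ dyadic scales. Lemmas~\ref{lem:mass}, \ref{lem:stable} and~\ref{lem:level} each pay for this. Removing the loss seems to require treating all scales at once.

The second question concerns the rate of these families, where $k$ and $\ell$ are fixed and $n$ grows.

\begin{open}
Does the bound $m=\Omega((k^2/\ell)\log n)$ hold as $n\to\infty$ whenever $\log k\le\ell\le k$?
\end{open}

Our analysis counts on only one shared point per planted member, and this is why it needs $\ell\ge\log n$. For shorter lists, each planted member would have to share many points with $A_x$.

\end{document}
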